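\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\ml}{\mathit{ML}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\uni}{uni}
\DeclareMathOperator{\cone}{cone}

\title{Consistent Probabilistic Social Choice Without Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{BB26} showed that population-consistency and composition-consistency single out maximal lotteries among the convex-valued rules that are homogeneous, faithful, continuous, and resolvable. They asked whether homogeneity is needed. We show that it is not. This follows from a trichotomy that uses none of the four side conditions. A convex-valued rule that satisfies both consistency axioms either refines maximal lotteries, or refines maximal lotteries for the reversed preferences, or returns a full-dimensional set of lotteries whenever there are many alternatives and a large electorate has nearly uniformly distributed preferences. Composition-consistency is only required for pairs of clones.
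\end{abstract}

\section{Introduction}

\citet{BBS16} characterized maximal lotteries by two axioms: population-consistency, which concerns merging electorates, and composition-consistency, which concerns cloning alternatives. Their model only records the fraction of voters with each ranking, so all rules in it are \emph{homogeneous}: copying the electorate never changes the outcome. \citet[Theorem~2]{BB26} strengthened the characterization and moved it to the model with finitely many voters, where homogeneity becomes an explicit assumption next to faithfulness, continuity, and resolvability. They showed that the last three conditions are indispensable and left open whether the same is true of homogeneity.

This paper answers their question and determines what the two consistency axioms imply when all four side conditions are removed. Up to reversing the preferences, a consistent rule that returns a single non-maximal lottery at a single profile must be extremely indecisive: on every sufficiently large agenda, it returns all lotteries near the uniform one at all large profiles in which the rankings are about equally frequent (Theorem~\ref{thm:tri}). As a consequence, the characterization of maximal lotteries holds without homogeneity, with a much weaker form of resolvability, and with composition-consistency restricted to components of size two (Theorem~\ref{thm:char}). The weaker form of resolvability concerns an arbitrary infinite set of agenda sizes, and no finite set would do (Theorem~\ref{thm:sharp}).

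\section{Preliminaries}\label{sec:prelims}

Alternatives are drawn from an infinite universe $U$. An \emph{agenda} is a finite non-empty set $A\subseteq U$, and $\LL(A)$ is the set of \emph{rankings} (linear orders) of $A$. We list rankings from best to worst, as in $xyz$. A \emph{profile} on $A$ is a non-zero vector $R\in\mathbb N_0^{\LL(A)}$ that counts the voters with each ranking, and $|R|$ is its number of voters. A ranking $\rho$ doubles as a one-voter profile. We write $\bar\rho$ and $\bar R$ for the reversals of $\rho$ and $R$, and $R|_B$ for the restriction of $R$ to $B\subseteq A$. The \emph{margin} $M_R(x,y)$ is the number of voters who rank $x$ above $y$ minus the number who rank $y$ above $x$.

The set of lotteries on $A$ is $\Delta(A)$, the set of those with full support is $\Delta^\circ(A)$, and $\uni(A)$ is the uniform lottery. Probabilities are real numbers. An alternative is identified with the lottery that selects it for sure, and a lottery on a subset of $A$ with its extension by zeros.

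A \emph{rule} $f$ assigns to every profile $R$ on every agenda $A$ a non-empty convex set $f(R)\subseteq\Delta(A)$, whose elements are \emph{chosen} at $R$. We write $f\subseteq g$ if $f(R)\subseteq g(R)$ for all $R$, and we let $\bar f(R)=f(\bar R)$. The pSCFs of \citet{BB26} are the rules with the following four properties.

\begin{description}[font=\normalfont\itshape]
\item[Homogeneity:] $f(kR)=f(R)$ for every profile $R$ and every $k\in\mathbb N$.
\item[Faithfulness:] $f(xy)\ne\{y\}$ for every one-voter profile $xy$ on two alternatives.
\item[Continuity:] If $R$ and $R'$ are profiles with $f(kR+R')=\{p\}$ for every $k\in\mathbb N$, then $p\in f(R)$.
\item[Resolvability:] If $|f(R)|>1$, then $|f(R+\rho)|=1$ for some ranking $\rho$.
\end{description}
None of these is assumed below unless it is mentioned.

The first consistency axiom asks that, for all profiles $R$ and $R'$ on the same agenda,
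\[
f(R)\cap f(R')\subseteq f(R+R').\tag{population-consistency}
\]
For the second, call a non-empty set $B\subseteq A$ a \emph{component} of $R$ if it is an interval in the ranking of every voter. Fix $x\in B$ and let $A'=(A\setminus B)\cup\{x\}$. For $p\in\Delta(A')$ and $q\in\Delta(B)$, the lottery $p\times_x q$ gives probability $p_z$ to $z\in A\setminus B$ and $p_xq_y$ to $y\in B$. The operation applies elementwise to sets. The axiom, which goes back to \citet{LLL96}, asks that in all such situations
\[
f(R)=f(R|_{A'})\times_x f(R|_B).\tag{composition-consistency}
\]
If the equation is only required when $|B|=2$, we speak of \emph{pairwise composition-consistency}.

Let $\Omega_A$ be the profile with one voter for each ranking of $A$. A statement holds for \emph{all large balanced profiles} on $A$ if there are $n_0$ and $\varepsilon>0$ such that it holds for every profile $R$ with
\[
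|R|\ge n_0\qquad\text{and}\qquad\Bigl\lVert\frac{R}{|R|}-\frac{\Omega_A}{|A|!}\Bigr\rVert_1\le\varepsilon.
\]
A rule $f$ is \emph{indiscriminate} if there is $s\in\mathbb N$ such that, on every agenda $A$ with $|A|>s$, all large balanced profiles $R$ satisfy
\[
f(R)\supseteq\{p\in\Delta(A)\colon 0<p_x\le 1/s\text{ for all }x\in A\}.
\]
The set on the right is a neighborhood of $\uni(A)$ in $\Delta(A)$.

Finally, $f$ is \emph{weakly resolvable} if there are arbitrarily large agendas $A$ that admit profiles $R_1,R_2,\dots$ with $|R_k|\to\infty$, $R_k/|R_k|\to\Omega_A/|A|!$, and $|f(R_k)|=1$ for all $k$. Resolvability implies weak resolvability, because it lets us take $R_k$ to be $k\Omega_A$ or $k\Omega_A+\rho$ for a suitable $\rho$. A weakly resolvable rule is not indiscriminate.

\section{Results}\label{sec:results}

The rule of \emph{maximal lotteries} \citep{Krew65,Fish84} is given by
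\[
\ml(R)=\{p\in\Delta(A)\colon p\tp M_R\ge\mathbf 0\}.
\]
We use the following known facts. The set $\ml(R)$ is a non-empty polytope with rational vertices, and it is a singleton if $|R|$ is odd \citep{LLL97}. The rule $\ml$ has the four properties listed in Section~\ref{sec:prelims} and satisfies population-consistency and composition-consistency (\citealp[Lemma~3]{BBS16}; \citealp[Section~3]{BB26}).

Our main theorem has no side conditions. All proofs are in the appendix.

\begin{theorem}\label{thm:tri}
Let $f$ be a rule that satisfies population-consistency and pairwise composition-consistency. Then exactly one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $f\subseteq\ml$;
\item $f\subseteq\overline{\ml}$;
\item $f$ is indiscriminate.
\end{enumerate}
\end{theorem}

A rule in the first class equals $\ml$ wherever the maximal lottery is unique, in particular for all odd electorates. The third class contains the rule that always returns $\Delta(A)$. Indeed, it contains every rule that satisfies the two axioms and only takes values of the form $\Delta(B)$, since the uniform lottery is the only maximal lottery of the profile $xyz+yzx+zxy$ and of its reversal. Hence, a set-valued social choice function that satisfies both axioms selects \emph{all} alternatives at all large balanced profiles on all sufficiently large agendas.

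The trichotomy yields a zero--one law for ties under impartial culture.

\begin{corollary}\label{cor:ic}
Let $f$ be as in Theorem~\ref{thm:tri}, and let $\pi_n(A)$ be the probability that $|f(R)|=1$ when $R$ consists of $n$ independent uniformly random rankings of $A$. If $f\subseteq\ml$ or $f\subseteq\overline{\ml}$, then $\pi_n(A)\to1$ for every agenda $A$. Otherwise, $\pi_n(A)\to0$ for every sufficiently large agenda $A$.
\end{corollary}

Each of the remaining side conditions now has a single task. Faithfulness excludes the second class, weak resolvability excludes the third, and continuity selects $\ml$ from the first.

\begin{theorem}\label{thm:char}
A rule is faithful, continuous, weakly resolvable, population-consistent, and pairwise composition-consistent if and only if it is $\ml$.
\end{theorem}

In particular, homogeneity can be deleted from Theorem~2 of \citet{BB26}. To see where the difficulty lies, consider two alternatives, with $a$ voters preferring $x$ and $b$ voters preferring $y$, and choose as follows.
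\[
\begin{array}{c|cc}
 & b\text{ even} & b\text{ odd}\\\hline
a\text{ even} & \Delta(\{x,y\}) & \{y\}\\
a\text{ odd} & \{x\} & \Delta^\circ(\{x,y\})
\end{array}
\tag{Example 1}
\]
On this agenda, the choices are faithful, continuous, resolvable, and population-consistent, yet the natural homogenization $R\mapsto\bigcup_k f(kR)$ always returns every lottery. Homogenization can thus destroy resolvability. Our proof instead keeps track of the residue classes of the profiles at which a lottery is chosen.

Weak resolvability allows us to disregard all agenda sizes outside an arbitrary infinite set. This is as far as one can go, even for homogeneous rules and with the full strength of composition-consistency.

\begin{theorem}\label{thm:sharp}
For every $m\ge2$, there is a homogeneous, faithful, and continuous rule that satisfies population-consistency and composition-consistency, agrees with $\ml$ on all agendas with at most $m$ alternatives, and differs from $\ml$ on every larger agenda.
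\end{theorem}

These rules are indiscriminate by Theorem~\ref{thm:tri}, so there is no bound on $s$ that works for the entire third class.

No condition in Theorem~\ref{thm:char} is redundant, as the examples of \citet[Section~3]{BB26} show. The rule $\overline{\ml}$ only fails faithfulness, the relative interior of $\ml$ only fails continuity, $R\mapsto\Delta(A)$ only fails weak resolvability, and maximal lotteries for the cubed margins only fail population-consistency. Random dictatorship only fails pairwise composition-consistency (see Lemma~\ref{lem:shape}). They also report that finite universes do not suffice. Without continuity, the other axioms do not imply homogeneity: take the relative interior of $\ml(R)$ if $|R|\le2$ and $\ml(R)$ otherwise.

Convex-valuedness is needed even for Theorem~\ref{thm:tri}. Let $\sigma$ be the automorphism of $\mathbb Q(\sqrt2)$ with $\sigma(\sqrt2)=-\sqrt2$, applied coordinatewise, and let
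\[
f(R)=\{p\in\Delta(A)\cap\mathbb Q(\sqrt2)^A\colon\sigma(p)\in\ml(R)\}.\tag{Example 2}
\]
This function inherits both consistency axioms from $\ml$, because $\sigma$ preserves sums, products, and quotients. It contains all rational maximal lotteries and equals $\ml$ wherever $\ml$ is single-valued, from which faithfulness, continuity, and resolvability follow. It is also homogeneous. At $R=2\,xzy+yxz+zyx$, the maximal lotteries are those with $p_z=0$ and $p_x\ge1/2$, but $f(R)$ contains the lottery with $p_z=0$ and $p_x=1/2-\sqrt2/4$. So $f$ belongs to none of the three classes.

\section{Related Characterizations}

The characterization of scoring rules by \citet{Youn75} uses a stronger form of population-consistency, which demands equality whenever $f(R)\cap f(R')$ is non-empty. That form implies homogeneity at once, but $\ml$ violates it, as one sees by adding $xyz+yzx+zxy$ to its reversal. Pairs of clones also appear in the work of \citet{Goto26}, who characterizes plurality among anonymous and neutral set-valued rules by the stronger consistency axiom and invariance under inserting a clone directly below an alternative in every ranking.

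Our proof owes several ingredients to the two earlier characterizations of maximal lotteries. Lemmas~\ref{lem:neutral}, \ref{lem:shape}, and~\ref{lem:local} adapt Lemmas~1, 4, and~6 of \citet{BBS16} to weaker hypotheses. Lemma~\ref{lem:seed} uses the splitting and symmetrizing constructions of \citet[Appendix~C.1]{BB26}, including their decomposition of a real lottery into rational ones. The inclusion $\ml\subseteq f$ follows their Appendix~C.2, and they already observed that this part does not need homogeneity. The main new ingredients are the grid construction in Lemma~\ref{lem:grid}, which makes a reduction to rational violations unnecessary, and the arithmetic arguments in Lemma~\ref{lem:cases} and Appendix~\ref{app:arith}, which take over the role of homogeneity.

\citet[Theorems~1 and~3]{BB26} also prove two results that assume cloning-consistency, which leaves the division of probability among clones unrestricted. Our argument needs control over this division and does not decide whether homogeneity can be removed from those two results.

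\appendix
\section*{APPENDIX}

\section{Preliminaries}\label{app:prelims}

Until the end of Appendix~\ref{app:char}, $f$ is a rule that satisfies population-consistency and pairwise composition-consistency. The profiles at which a given lottery is chosen form a semigroup, and we study separately the cone and the group that it generates. After treating two alternatives, we show that one non-maximal choice puts $\Omega_A$ in the interior of the cones of many uniform lotteries. We then show that their groups contain all integer vectors. Together, these facts force the lotteries to be chosen at all large balanced profiles.

We extend $M_R$ and $R|_B$ linearly to all vectors in $\mathbb R^{\LL(A)}$. If $x$ is directly above $y$ in $\rho$ and $\rho'$ results from exchanging them, we call $\rho-\rho'$ a \emph{swap vector for $(x,y)$}. Its negative is a swap vector for $(y,x)$. Since any two rankings are connected by such exchanges, the swap vectors generate the group of integer vectors with coordinate sum zero. Both the vector $\rho-\rho'$ and the profile $\rho+\overline{\rho'}$ have margin $2$ on $(x,y)$ and margin $0$ on all pairs other than $\{x,y\}$. Hence, every rational skew-symmetric matrix is $M_V$ for a rational vector $V$, and a positive multiple of it is $M_R$ for a profile $R$ \citep[cf.][]{McGa53}.

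We often \emph{insert} a new alternative $y$ next to an alternative $x$ of a profile $R'$, by placing it directly above or directly below $x$ for each voter. If $R$ is the result, then $f(R)=f(R')\times_x f(R|_{\{x,y\}})$, and $y$ has the same margins as $x$ against all other alternatives. In particular, a chosen lottery $p$ remains chosen if $p_x=0$ or $x\in f(R|_{\{x,y\}})$.

\begin{lemma}\label{lem:neutral}
The rule $f$ is neutral, that is, it commutes with every bijection between agendas.
\end{lemma}
\begin{proof}
Insert $y$ next to $x$ in $R'$ to obtain $R$. Deleting $x$ from $R$ gives the profile $R''$ that results from renaming $x$ to $y$ in $R'$. By pairwise composition-consistency, both $f(R')$ and $f(R'')$ arise from $f(R)$ by adding up the probabilities of $x$ and $y$. Thus $f$ commutes with this renaming. As $U$ is infinite, every bijection between agendas is a composition of such renamings.
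\end{proof}

For $P\subseteq\Delta(A)$, let $S_A(P)$ be the set of profiles $R$ on $A$ with $P\subseteq f(R)$. It is closed under addition by population-consistency. For any set $S$ of profiles on $A$ that is closed under addition, $\cone(S)$ and $\gen S$ denote the convex cone and the subgroup of $\mathbb Z^{\LL(A)}$ that it generates. We call $S$ \emph{central} if $\Omega_A$ lies in the interior of $\cone(S)$ in $\mathbb R^{\LL(A)}$. We put $G_A(P)=\gen{S_A(P)}$, omit braces for single lotteries, and call $p$ \emph{central on $A$} if $S_A(p)$ is central.

Part~(a) of the next lemma is a standard property of semigroups of lattice points \citep[see][]{Khov92,KK12}. We include the short proof.

\begin{lemma}\label{lem:semi}
Let $S$ be a set of profiles on $A$ that is closed under addition.
\begin{enumerate}[label=(\alph*)]
\item If $S$ is central, then $\gen S$ has finite index, and all large balanced profiles in $\gen S$ belong to $S$. In particular, $S$ contains a multiple of $\Omega_A$.
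\item If the lotteries $p^1,\dots,p^r$ are central on $A$ and $q$ lies in their convex hull, then $q$ is central on $A$ and $G_A(q)\supseteq\bigcap_i G_A(p^i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The index is finite because $S$ spans $\mathbb R^{\LL(A)}$. Choose $R_1,\dots,R_r\in S$ that generate $\gen S$ and whose cone has $\omega=\Omega_A/|A|!$ in its interior. For small $\eta>0$, the point $\omega-\eta\sum_iR_i$ is interior as well. So every profile $R$ with $R/|R|$ close enough to $\omega$ can be written as $\sum_i\mu_iR_i$ with all $\mu_i\ge\eta|R|$. If $R\in\gen S$, then $R-\sum_i\lfloor\mu_i\rfloor R_i$ is one of the finitely many elements of $\gen S$ of $1$-norm at most $\sum_i|R_i|$. Fix a representation of each of them as an integer combination of the $R_i$. Once $\eta|R|-1$ exceeds the absolute values of all coefficients used, $R$ is a positive integer combination of the $R_i$, and so $R\in S$.

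(b) The group $G=\bigcap_iG_A(p^i)$ has finite index, say $N$, and thus contains $N\mathbb Z^{\LL(A)}$. By (a) and convex-valuedness, for each $V\in G$ we have $V+kN\Omega_A\in S_A(q)$ for all large $k$. Subtracting the instance $V=0$ gives $G\subseteq G_A(q)$. The instances $V=\pm N\rho$ with $\rho\in\LL(A)$ show that $q$ is central.
\end{proof}

\section{Proof of Theorem~\ref{thm:tri}}\label{app:tri}

\subsection{Two alternatives}

Write $(a,b)$ for the profile $a\,xy+b\,yx$, and let $I(a,b)=\{p_x\colon p\in f(a,b)\}$. This is a non-empty interval. By neutrality, it does not depend on the names $x$ and $y$, and $I(b,a)=1-I(a,b)$. In this subsection, $J$ denotes the open unit interval.

\begin{lemma}\label{lem:shape}
Each $I(a,b)$ is one of the sets $\{0\}$, $\{1\}$, $J$, and $[0,1]$.
\end{lemma}
\begin{proof}
Let $I=I(a,b)$. Both $\{x,y\}$ and $\{y,z\}$ are components of $R=a\,xyz+b\,zyx$, so
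\begin{align*}
f(R)&=\{(\alpha\beta,\ \alpha(1-\beta),\ 1-\alpha)\colon\alpha,\beta\in I\}\\
&=\{(\alpha,\ (1-\alpha)\beta,\ (1-\alpha)(1-\beta))\colon\alpha,\beta\in I\}.
\end{align*}
Comparing first and last coordinates shows that $I$ and $1-I$ are closed under multiplication. If $I$ meets $J$, it therefore has points arbitrarily close to $0$ and to $1$, and so $J\subseteq I$. In this case, the first line shows that $(\frac12,0,\frac12)\in f(R)$ if and only if $1\in I$, and the second line shows that this holds if and only if $0\in I$. If $I$ does not meet $J$, it is $\{0\}$ or $\{1\}$.
\end{proof}

Let $X$, $Y$, and $T$ be the sets of profiles $(a,b)$ with $1\in I(a,b)$, with $0\in I(a,b)$, and with $J\subseteq I(a,b)$, respectively. They are closed under addition. By Lemma~\ref{lem:shape}, every profile lies in one of them, and a profile that lies in two lies in all three. The reflection $(a,b)\mapsto(b,a)$ exchanges $X$ and $Y$ and preserves $T$. Every tie $(a,a)$ lies in $T$, since $I(a,a)$ is symmetric about $1/2$.

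The rule $\bar f$ satisfies the same two axioms as $f$, and passing to it exchanges $X$ and $Y$. The third case below accounts for behavior like that in Example~1.

\begin{lemma}\label{lem:cases}
After replacing $f$ by $\bar f$ if necessary, one of the following cases applies.
\begin{description}[font=\normalfont\itshape]
\item[Tie case:] $\gen T=\mathbb Z^2$.
\item[Majority case:] $(a,b)\in X$ whenever $a>b$.
\item[Parity case:] $(1,0)\in X$, the set $X$ is central, and $(1,-1)\in\gen T$.
\end{description}
\end{lemma}
\begin{proof}
Suppose that $\gen T\ne\mathbb Z^2$. Since $(1,1)\in T$, we have $(1,0)\notin\gen T$, and we may assume that $(1,0)\in X$.

First, let $T$ consist of ties only. If $a>b$ and $(a,b)\notin X$, then $(a,b)\in Y$ and $(b,a)\in X$. Thus
\[
a\cdot(a,b)=b\cdot(b,a)+(a^2-b^2)\cdot(1,0)
\]
lies in $X\cap Y\subseteq T$, although it is not a tie. So the majority case applies.

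Otherwise, $T$ contains a profile that is not a tie together with its reflection, and hence $T$ is central. Let $N$ be the index of $\gen T$. The profile $(k+1,k)$ is not in $\gen T$, so it lies in $X$ or $Y$. For large $k$, Lemma~\ref{lem:semi}(a) gives $N\cdot(k+1,k)\in T$. This profile and its reflection therefore lie in $X\cap Y$, which shows that $X$ and $Y$ are central.

Let $N'$ be the index of $\gen X\cap\gen Y\cap\gen T$, and let $R=(1,-1)+kN'\cdot(1,1)$ with $k$ large. If $R$ lies in $X$ or $Y$, then $(1,-1)$ lies in $\gen X$ or $\gen Y$, and by reflection in both. Lemma~\ref{lem:semi}(a) then gives $R\in X\cap Y\subseteq T$. So $R\in T$ in any event, and $(1,-1)\in\gen T$.
\end{proof}

In the parity case, $X$ contains $(1,0)$ and a tie. Hence, in both the majority case and the parity case,
\begin{equation}\label{eq:star}
(1,0)\in X,\text{ and every rational }\alpha\in(\tfrac12,1]\text{ equals }\tfrac{a}{a+b}\text{ for some }(a,b)\in X.
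\end{equation}

\subsection{From a non-maximal choice to central lotteries}

\begin{lemma}\label{lem:local}
Assume \eqref{eq:star}. Let $\emptyset\ne B\subseteq A$, and let $V\in\mathbb Q^{\LL(A)}$ satisfy $M_V(x,y)=0$ and $M_V(x,z)>0$ for all $x,y\in B$ and $z\in A\setminus B$. Then, for every sufficiently large $t\in\mathbb N$, some positive integer multiple of $V+t\Omega_A$ lies in $S_A(\Delta^\circ(B))$.
\end{lemma}
\begin{proof}
Let $H\subseteq\mathbb R^{\LL(A)}$ be the subspace of vectors whose margins within $B$ vanish. Let $S(A,B)=S_A(\Delta^\circ(B))\cap H$, and let $K(A,B)$ be the closure of $\cone(S(A,B))$. If $|A|=1$, then $S(A,B)$ contains all profiles, so let $|A|\ge2$.

\step1 Let $\{x,y\}$ be a two-element component of a profile $R$ on $A$. Let $A'=A\setminus\{y\}$, and let $B'$ be the image of $B$ when $y$ is replaced by $x$. We claim that $R\in K(A,B)$, provided that $R|_{A'}\in K(A',B')$, that $M_R(x,y)\ge0$ if $x\in B$, and that $M_R(y,x)\ge0$ if $y\in B$.

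Write $\hat R=R/|R|$. As $S(A',B')$ is closed under addition, it contains profiles $R_k'$ with $\hat R'_k\to\hat R|_{A'}$. Choose profiles $R_k''$ on $\{x,y\}$ with $\hat R''_k\to\hat R|_{\{x,y\}}$ as follows. If exactly one of $x$ and $y$ is in $B$, use \eqref{eq:star} to ensure that this alternative is chosen at $R_k''$. Otherwise, let $R''_k=R|_{\{x,y\}}$, which is a tie if $x,y\in B$. There are rational numbers $\eta_k\in(0,1]$ with $\eta_k\to0$ and rational probability vectors $\alpha_k$ and $\beta_k$ such that
\[
\hat R'_k=(1-\eta_k)\hat R|_{A'}+\eta_k\alpha_k
\qquad\text{and}\qquad
\hat R''_k=(1-\eta_k)\hat R|_{\{x,y\}}+\eta_k\beta_k.
\]
Let $W_k$ be the distribution of the ranking obtained by drawing from $\alpha_k$ and replacing $x$ by an independent draw from $\beta_k$. A suitable multiple of $V_k=(1-\eta_k)\hat R+\eta_kW_k$ is a profile with component $\{x,y\}$ whose restrictions to $A'$ and $\{x,y\}$ are integer multiples of $R'_k$ and $R''_k$. It lies in $H$, and by the two axioms it lies in $S(A,B)$. Since $V_k\to\hat R$, the claim follows.

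\step2 By Step~1 and induction on $|A|$, all profiles $\rho+\bar\rho$ lie in $K=K(A,B)$, for every choice of $B$. So do their sums, including $\Omega_A$. Consider the convex cone
\[
K^*=\{W\colon W+t\Omega_A\in K\text{ for all sufficiently large }t\}.
\]
It contains $\pm(\rho+\bar\rho)$ for every $\rho$. Let $\delta$ and $\delta'$ be swap vectors for $(x,y)$, and let $\Omega_{xy}$ have one voter for each ranking in which $x$ and $y$ are adjacent. Both $\Omega_{xy}$ and $\Omega_A-\Omega_{xy}$ are (possibly empty) sums of profiles $\rho+\bar\rho$, and $\delta$ and $\delta'$ vanish upon restriction to $A\setminus\{y\}$. Step~1 thus applies to $\Omega_{xy}+\delta-\delta'$ and, if $y\notin B$, to $\Omega_{xy}+\delta$. It follows that $\pm(\delta-\delta')\in K^*$, and that $\delta\in K^*$ if $y\notin B$.

Let $Z\subseteq K^*$ be the linear span of all vectors $\rho+\bar\rho$ and all such differences $\delta-\delta'$. For each ordered pair $(x,y)$, fix a swap vector $\delta_{xy}$, with $\delta_{yx}=-\delta_{xy}$. One can reverse $\rho$ by exchanging every pair exactly once, and $2\rho\equiv\rho-\bar\rho$ modulo $Z$. By linearity, every vector $W$ satisfies
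\[
2W\equiv\sum_{\{x,y\}\subseteq A}M_W(x,y)\,\delta_{xy}\pmod Z,
\]
where each term is independent of the order of $x$ and $y$. Hence, $K^*$ contains every $W\in H$ with $M_W(x,z)\ge0$ for all $x\in B$ and $z\notin B$.

\step3 The inequalities for $V$ are strict, so $V$ lies in the interior, relative to $H$, of a simplex with vertices in $K^*$. For large $t$, the point $V+t\Omega_A$ is therefore interior to $K$ relative to $H$. A convex set contains the relative interior of its closure, so $V+t\Omega_A\in\cone(S(A,B))$. By Carath\'eodory's theorem, this point is a non-negative combination of linearly independent elements of $S(A,B)$. The coefficients are rational, and clearing denominators completes the proof.
\end{proof}

Next, we turn an arbitrary non-maximal choice into one whose support is nearly tied internally and loses clearly to everything else.

\begin{lemma}\label{lem:seed}
Assume \eqref{eq:star} and $f\not\subseteq\ml$. Then there are a profile $R$ on an agenda $A$, a lottery $p\in f(R)$ with support $B\subsetneq A$, and $\lambda>0$ such that
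\[
|M_R(x,y)|\le\lambda\quad\text{and}\quad M_R(z,x)\ge3\lambda\qquad\text{for all }x,y\in B\text{ and }z\in A\setminus B.
\]
\end{lemma}
\begin{proof}
Take $p\in f(R)\setminus\ml(R)$ and an alternative $c$ with $\gamma=(M_Rp)_c>0$.

\step1 We may assume that $p_c=0$. Indeed, by \eqref{eq:star} there is $(a,b)\in X$ with $0<(a-b)/(a+b)<\gamma/|R|$. Insert $c'$ next to $c$ in $(a+b)R$ so that exactly $a|R|$ voters prefer $c$ to $c'$. Then $p$ remains chosen, and the expected margin of $c'$ against $p$ is $(a+b)\gamma-p_c(a-b)|R|>0$. So $c'$ can take the role of $c$.

Doubling the profile, we may also assume that $|R|$ is even. Let $B$ be the support of $p$ and $D=A\setminus B$. Inserting further alternatives next to $c$ keeps $p$ chosen. After sufficiently many insertions, the vector $v\in\mathbb Q^B$ with $v_x=|D|^{-1}\sum_{z\in D}M_R(z,x)$ satisfies $v\tp p>0$. Let $\lambda=v\tp p/4$.

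\step2 Since $p\tp M_Rp=0$, we can write $p=\sum_{i=1}^r\mu_i\nu^i$, where $\mu_i>0$ and the $\nu^i\in\Delta(B)$ are rational lotteries so close to $p$ that
\[
|(\nu^i)\tp M_R\,\nu^j|\le\lambda\qquad\text{and}\qquad v\tp\nu^i\ge3\lambda\qquad\text{for all }i,j.
\]
Let $N$ be a common denominator of the $\nu^i$. Ties belong to $T$, so inserting a tied clone lets us divide a positive probability into any two positive parts. By repeating this, we replace each $x\in B$ by $\sum_iN\nu^i_x$ mutually tied clones. For each $i$, we assign $N\nu^i_x$ of them to a set $\Psi_i$ and give each of these probability $\mu_i/N$. This yields a profile $R'$ and a lottery $p'\in f(R')$ that is constant and positive on each $\Psi_i$ and zero on $D$.

\step3 Let $\Gamma$ be the group of permutations that map each of $\Psi_1,\dots,\Psi_r,D$ to itself, and let $R^*=\sum_{\pi\in\Gamma}\pi(R')$. Neutrality and population-consistency give $p'\in f(R^*)$. For $x\in\Psi_i$, $y\in\Psi_j$, and $z\in D$, averaging yields
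\[
M_{R^*}(x,y)=|\Gamma|\,(\nu^i)\tp M_R\,\nu^j\qquad\text{and}\qquad M_{R^*}(z,x)=|\Gamma|\,v\tp\nu^i,
\]
where both sides of the first equation are zero if $i=j$. Thus $R^*$, $p'$, and $|\Gamma|\lambda$ are as required.
\end{proof}

We now place copies of this lottery on the rows of a grid, and also on its diagonals. Both families have the same average, but they constrain disjoint sets of margins.

\begin{lemma}\label{lem:grid}
Assume \eqref{eq:star} and $f\not\subseteq\ml$. Then there is $h\in\mathbb N$ such that $\uni(W)$ is central on $A$ for all agendas $W\subseteq A$ with $|W|\ge h$.
\end{lemma}
\begin{proof}
Let the profile $R_0$ on $A_0$, the lottery $p$, and $\lambda$ be given by Lemma~\ref{lem:seed}. Label the support of $p$ as $\{1,\dots,k\}$, and let $\ell=|A_0|>k$ and $h=k\ell$. Let $|A|\ge h$, and identify $h$ of the alternatives in $A$ with $\{1,\dots,k\}\times\mathbb Z/\ell\mathbb Z$. For $j\in\mathbb Z/\ell\mathbb Z$, we call
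\[
\{(i,j)\colon 1\le i\le k\}\ \text{a \emph{row}}\qquad\text{and}\qquad\{(i,i+j)\colon1\le i\le k\}\ \text{a \emph{diagonal}}.
\]
The rows partition the grid, and so do the diagonals. A row and a diagonal share at most one alternative because $k<\ell$.

For a row or diagonal $C$, let $p^C$ give probability $p_i$ to the member of $C$ with first coordinate $i$. Let $q$ give probability $p_i/\ell$ to every grid point $(i,j)$. Then $q$ is the average of the $p^C$ over the rows, and also over the diagonals. By inserting $|A|-\ell$ alternatives into $R_0$ next to one outside the support of $p$ and then renaming, we obtain $R^C\in S_A(p^C)$ with
\[
|M_{R^C}(x,y)|\le\lambda\quad\text{and}\quad M_{R^C}(x,z)\le-3\lambda\qquad\text{for all }x,y\in C\text{ and }z\in A\setminus C.
\]

Say that a rational vector $V$ \emph{fits the rows} if all its margins are at most $2\lambda$ in absolute value and $M_V$ agrees with $M_{R^C}$ within every row $C$. For such $V$ and each row $C$, Lemma~\ref{lem:local} applies to the vector $V-R^C$ and the set $C$. Adding back the corresponding multiple of $R^C$, we see that for all large $t$, a positive integer multiple of $V+t\Omega_A$ lies in $S_A(p^C)$. A common multiple works for all rows, and convex-valuedness gives
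\begin{equation}\label{eq:fit}
V+t\Omega_A\in\cone(S_A(q))\qquad\text{for all large }t\in\mathbb N.
\end{equation}
The same holds if $V$ \emph{fits the diagonals}, which is defined analogously.

Now let $V$ be any rational vector whose margins are at most $\lambda$ in absolute value. Choose a rational vector $V'$ such that $M_{V'}$ equals $M_{R^C}$ within each row $C$, equals $M_V-M_{R^C}$ within each diagonal $C$, and is zero on all other pairs. No pair of distinct alternatives receives two prescriptions. Then $V'$ fits the rows and $V-V'$ fits the diagonals. Adding the two instances of \eqref{eq:fit} shows that $V+2t\Omega_A\in\cone(S_A(q))$ for all large $t$. Taking $V=\pm\varepsilon\rho$ for all $\rho\in\LL(A)$ and a rational $\varepsilon\in(0,\lambda]$, we conclude that $q$ is central on $A$.

By neutrality, all permutations of $q$ are central on $A$. If $|W|\ge h$, then $\uni(W)$ is the average of those that are supported in $W$, so it is central by Lemma~\ref{lem:semi}(b).
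\end{proof}

\subsection{Removing divisibility constraints}\label{app:arith}

A central lottery might still be chosen only on a proper subgroup, which an additional voter could leave. We rule this out for suitable lotteries by showing that their groups contain all swap vectors.

\begin{lemma}\label{lem:swap}
Let $x,y\in A$ be distinct, $A'=A\setminus\{y\}$, $P\subseteq\Delta(A')$, and $Q\subseteq\Delta(\{x,y\})$. If $S_{A'}(P)$ contains a multiple of $\Omega_{A'}$ and $(1,-1)\in G_{\{x,y\}}(Q)$, then $G_A(P\times_xQ)$ contains all swap vectors for $(x,y)$ and for $(y,x)$.
\end{lemma}
\begin{proof}
Write $(1,-1)=R_1-R_2$ with $R_1,R_2\in S_{\{x,y\}}(Q)$. Let $R'\in S_{A'}(P)$ be a multiple of $\Omega_{A'}$ with $|R'|=k|R_1|$ for some $k\in\mathbb N$. Let $x$ be directly above $y$ in $\rho$. Insert $y$ next to $x$ in $R'$ so that the restriction to $\{x,y\}$ is $kR_1$ and some voter has ranking $\rho$. This is possible because $\rho|_{A'}$ occurs in $R'$ and $xy$ occurs in $R_1$. If this voter exchanges $x$ and $y$, the restriction to $\{x,y\}$ becomes $(k-1)R_1+R_2$. Both profiles lie in $S_A(P\times_xQ)$, and their difference is the swap vector determined by $\rho$.
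\end{proof}

Since $\Delta^\circ(A')\times_x\Delta^\circ(\{x,y\})=\Delta^\circ(A)$, induction on $|A|$ shows that
\begin{equation}\label{eq:line}
a\rho+b\bar\rho\in S_A(\Delta^\circ(A))\qquad\text{for all }(a,b)\in T\text{ and }\rho\in\LL(A).
\end{equation}
In particular, $2\Omega_A\in S_A(\Delta^\circ(A))$ for every $A$, and Lemma~\ref{lem:swap} yields:
\begin{equation}\label{eq:allswaps}
\text{if }(1,-1)\in\gen T,\text{ then }G_A(\Delta^\circ(A))\text{ contains all swap vectors.}
\end{equation}
Note that a subgroup of $\mathbb Z^{\LL(A)}$ is the whole group if it contains all swap vectors, a profile with two voters, and a profile with an odd number of voters.

\begin{lemma}\label{lem:tie}
In the tie case, $f$ is indiscriminate.
\end{lemma}
\begin{proof}
Let $A$ be any agenda and $S=S_A(\Delta^\circ(A))$. As $\gen T=\mathbb Z^2$, some profile in $T$ has an odd number of voters. Together with $(1,1)\in T$, \eqref{eq:line} and \eqref{eq:allswaps} give $\gen S=\mathbb Z^{\LL(A)}$. So $\cone(S)$ has an interior point. By neutrality, its average over all permutations of $A$ is interior, too, and this average is a positive multiple of $\Omega_A$. Hence $S$ is central, and by Lemma~\ref{lem:semi}(a) it contains all large balanced profiles. Thus $f$ is indiscriminate with $s=1$.
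\end{proof}

\begin{lemma}\label{lem:rest}
In the majority case and in the parity case, $f\subseteq\ml$ or $f$ is indiscriminate.
\end{lemma}
\begin{proof}
Suppose that $f\not\subseteq\ml$. Take $h$ from Lemma~\ref{lem:grid}, let $s=2h+1$, let $W$ be an agenda of size $s$, and let $u=\uni(W)$.

\step1 The group $G_W(u)$ contains all swap vectors. In the parity case, this follows from \eqref{eq:allswaps}. In the majority case, let $\delta$ be a swap vector for $(x,y)$, and partition $W$ into sets $W_1\ni x$ and $W_2\ni y$ of size at least $h$. The lottery $\uni(W_1)$ is central on $W\setminus\{y\}$ and thus chosen at a multiple of $\Omega_{W\setminus\{y\}}$. Moreover, $(1,-1)=(3,0)-(2,1)\in\gen X$. Lemma~\ref{lem:swap} with $P=\{\uni(W_1)\}$ and $Q=\{x\}$ gives $\delta\in G_W(\uni(W_1))$. Symmetrically, $\delta\in G_W(\uni(W_2))$. Both lotteries are central on $W$, and $u$ is a convex combination of them. So $\delta\in G_W(u)$ by Lemma~\ref{lem:semi}(b).

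\step2 We have $G_W(u)=\mathbb Z^{\LL(W)}$. Indeed, $u$ is chosen at the two-voter profiles $\rho+\bar\rho$ by \eqref{eq:line}. It is also chosen at the profile that consists of the $s$ cyclic shifts of one ranking, since by neutrality and convex-valuedness we may average any chosen lottery over these shifts. As $s$ is odd, the claim follows from Step~1.

\step3 We show by induction that $G_A(u)=\mathbb Z^{\LL(A)}$ for all agendas $A\supseteq W$. Assume this for $A$, and let $A^+=A\cup\{z\}$ with $z\notin A$. For $x\in A$, inserting $z$ directly below $x$ in all rankings is a linear map. It sends $S_A(u)$ into $S_{A^+}(u)$ because $(n,0)\in X$ for all $n$, and so it sends $G_A(u)$ into $G_{A^+}(u)$. Hence, $G_{A^+}(u)$ contains every ranking in which $z$ is not first.

Now let $\rho$ rank $z$ first and $x$ second. By \eqref{eq:star}, there is $(a,b)\in X$ with $b\ge1$. Since $u$ is central on $A$, there is $N\ge a+b$ with $N\Omega_A\in S_A(u)$. Insert $z$ into this profile directly above $x$ for one voter with ranking $\rho|_A$ and for $b-1$ voters who do not rank $x$ first, and directly below $x$ for all others. The restriction to $\{x,z\}$ is $(a,b)$ plus a multiple of $(1,0)$, so it lies in $X$, and the new profile lies in $S_{A^+}(u)$. It is the sum of $\rho$ and of rankings in which $z$ is not first. Therefore $\rho\in G_{A^+}(u)$.

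\step4 Let $|A|>s$. For each of the finitely many $W\subseteq A$ with $|W|=s$, the lottery $\uni(W)$ is central on $A$ and its group is $\mathbb Z^{\LL(A)}$. By Lemma~\ref{lem:semi}(a), all these lotteries are chosen at all large balanced profiles. They are the vertices of the polytope $\{p\in\Delta(A)\colon p_x\le1/s\text{ for all }x\}$, so $f$ is indiscriminate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
By Lemmas~\ref{lem:cases}, \ref{lem:tie}, and~\ref{lem:rest}, one of $f$ and $\bar f$ is contained in $\ml$ or is indiscriminate. Since $\Omega_A$ is its own reversal, $\bar f$ is indiscriminate if and only if $f$ is. So at least one of the three statements holds. A one-voter profile on two alternatives shows that (i) and (ii) are incompatible. Each of them is incompatible with (iii), because for $|A|\ge2$ the profiles $k\Omega_A+\rho$ have an odd number of voters, so that $\ml$ and $\overline{\ml}$ are single-valued there.
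\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ic}]
If $f$ is indiscriminate and $|A|>s$, then $\pi_n(A)\to0$ by the law of large numbers. It remains to show that $|\ml(R)|=1$ with probability tending to $1$.

Let $p\ne q$ be maximal lotteries, and let $B$ be the support of the maximal lottery $w=(p+q)/2$. From $0\le p\tp M_Rw=-w\tp M_Rp\le0$, we see that $p\tp M_R$ vanishes on $B$, and likewise for $q$. So the principal submatrix of $M_R$ on $B$ has rank at most $|B|-2$, and some principal minor of positive even order ($|B|$ or $|B|-1$) is zero. Each such minor is a non-zero homogeneous polynomial on the space of skew-symmetric matrices. Thus $M_R/\sqrt n$ lies in a fixed closed set of measure zero. The matrices $M_\rho$ have mean zero and span the space, so $M_R/\sqrt n$ converges in distribution to a non-degenerate Gaussian. The probability of that closed set therefore tends to $0$.
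\end{proof}

\section{Proof of Theorem~\ref{thm:char}}\label{app:char}

\begin{proof}
The rule $\ml$ has all the stated properties (see Section~\ref{sec:results}). Conversely, let $f$ have them. Faithfulness and weak resolvability rule out (ii) and (iii) in Theorem~\ref{thm:tri}, so $f\subseteq\ml$. For the other inclusion, we carry out the perturbation argument of \citet{BBS16} and \citet{BB26} with finitely many voters.

By convex-valuedness, it suffices to show that every rational $p\in\ml(R)$ is chosen. This is clear if $\ml(R)$ is a singleton, so let $|R|$ be even and $|A|\ge2$. If the support $B$ of $p$ has even size, insert a tied clone next to some $x\in B$ and divide $p_x$ equally. The new lottery is rational and maximal, and if it is chosen, then $p\in f(R)$ by pairwise composition-consistency. We may thus identify $B$ with $\mathbb Z/k\mathbb Z$ for an odd $k$.

Define a skew-symmetric matrix $M'$ by $M'(i,z)=1$ for $i\in B$ and $z\notin B$, by $M'(i,i+1)=1/(p_ip_{i+1})$ for $i\in B$ if $k\ge3$, and by zero on all remaining pairs. For $w\in\mathbb R^B$ and $i\in B$,
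\[
(M'w)_i=\frac1{p_i}\Bigl(\frac{w_{i+1}}{p_{i+1}}-\frac{w_{i-1}}{p_{i-1}}\Bigr).
\]
As $k$ is odd, $p$ spans the kernel of the principal submatrix of $M'$ on $B$. Let $R'$ be a profile such that $M_{R'}$ is a positive multiple of $M'$, and let $M_j=jM_R+M_{R'}$. Then $p\tp M_j$ is zero on $B$ and positive elsewhere, for all $j\ge0$. Some minor of order $k-1$ of $M_j$ on $B$ is a polynomial in $j$ that does not vanish at $j=0$. Hence, there is $j_0\in\mathbb N$ such that $p$ spans the kernel of $M_j$ on $B$ for all $j\ge j_0$.

Let $j\ge j_0$ and $q\in\ml(jR+R')$. Then $0\le p\tp M_jq=-q\tp M_jp\le0$. It follows that $q$ is supported in $B$ and that $q\tp M_j$ vanishes on $B$, so $q=p$. Since $f\subseteq\ml$, we obtain $f(jR+(j_0R+R'))=\{p\}$ for all $j\in\mathbb N$. Continuity gives $p\in f(R)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
A \emph{quotient} of a profile $R$ is a family $\mathcal C=\{C_1,\dots,C_r\}$ of $r\ge2$ disjoint components, called \emph{parts}, whose union is a component. For $i\ne j$, let $M_R(C_i,C_j)$ be the common margin of members of $C_i$ against members of $C_j$, and let $M_R(C_i,C_i)=0$. A lottery $p$ \emph{respects} $\mathcal C$ if
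\[
\sum_{i=1}^rp(C_i)\,M_R(C_i,C_j)\ge0\qquad\text{for all }j,
\]
where $p(C_i)$ is the total probability of $C_i$. Let $g(R)$ be the set of lotteries that respect all quotients of $R$ with at most $m$ parts.

This set is convex, and it contains $\ml(R)$ because $\ml$ is composition-consistent. If $2\le|A|\le m$, the partition into singletons shows that $g(R)=\ml(R)$. If $|A|>m$, this partition is the only quotient of $\Omega_A+\rho$, so $g(\Omega_A+\rho)=\Delta(A)\ne\ml(\Omega_A+\rho)$. Clearly, $g$ is homogeneous and faithful. It is population-consistent because every quotient of $R+R'$ is a quotient of both $R$ and $R'$. It is continuous because $g(kR+R')=\{p\}$ implies $\ml(kR+R')=\{p\}$ and $\ml$ is continuous.

For composition-consistency, let $B$ be a component of $R$, $x\in B$, and $A'=(A\setminus B)\cup\{x\}$. Call a quotient of $R$ with union $C$ \emph{compatible} if $B\cap C=\emptyset$, if $B$ is contained in one part, or if $C\subseteq B$. The first two kinds correspond to the quotients of $R|_{A'}$, and the third to those of $R|_B$. So $g(R|_{A'})\times_xg(R|_B)$ is the set of lotteries that respect all compatible quotients with at most $m$ parts. Let $p$ be such a lottery. We show by induction on $r\le m$ that $p$ also respects every incompatible quotient $\mathcal C$ with $r$ parts.

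Let $r=2$. There is nothing to show if the parts are tied, so let $M_R(C_1,C_2)>0$. We need $p(C_2)=0$. If $B$ meets only one part, adding $B$ to that part gives a compatible quotient with the same margin, and $p(C_2)=0$ follows. If $B$ meets both parts, then $\{C_1\cap B,C_2\cap B\}$ is a compatible quotient with the same margin, and so is $\{C_1\cup B,C_2\setminus B\}$ unless $C_2\subseteq B$. Hence $p(C_2\cap B)=p(C_2\setminus B)=0$.

Let $r\ge3$. We first find a quotient $\mathcal D\subsetneq\mathcal C$. If $B$ meets at least two parts but not all of them, let $\mathcal D$ consist of the parts that it meets. Otherwise, there is a part $C_j$ such that either $B$ meets only $C_j$ and $B\not\subseteq C_j$, or $B$ meets all parts and $C_j\not\subseteq B$. Since $B$ is an interval, every voter then ranks $C_j$ first or last among the parts, and we let $\mathcal D=\mathcal C\setminus\{C_j\}$.

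Let $\mathcal C'$ arise from $\mathcal C$ by merging the members of $\mathcal D$ into one part. Both $\mathcal D$ and $\mathcal C'$ have fewer than $r$ parts, so $p$ respects them. For a part outside $\mathcal D$, the inequality for $\mathcal C$ is the same as that for $\mathcal C'$. For a part in $\mathcal D$, it is the sum of its inequality for $\mathcal D$ and the inequality of the merged part for $\mathcal C'$. Thus $p$ respects $\mathcal C$.
\end{proof}

\begin{thebibliography}{11}

\bibitem[Brandl and Brandt(2026)]{BB26}
F.~Brandl and F.~Brandt.
\newblock Consistent probabilistic social choice revisited.
\newblock arXiv:2606.10998, 2026.

\bibitem[Brandl et~al.(2016)Brandl, Brandt, and Seedig]{BBS16}
F.~Brandl, F.~Brandt, and H.~G. Seedig.
\newblock Consistent probabilistic social choice.
\newblock \emph{Econometrica}, 84(5):1839--1880, 2016.

\bibitem[Fishburn(1984)]{Fish84}
P.~C. Fishburn.
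\newblock Probabilistic social choice based on simple voting comparisons.
\newblock \emph{Review of Economic Studies}, 51(4):683--692, 1984.

\bibitem[Goto(2026)]{Goto26}
L.~Goto.
\newblock Characterizing the plurality rule via clone invariance.
\newblock arXiv:2608.18798, 2026.

\bibitem[Kaveh and Khovanskii(2012)]{KK12}
K.~Kaveh and A.~G. Khovanskii.
\newblock Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory.
\newblock \emph{Annals of Mathematics}, 176(2):925--978, 2012.

\bibitem[Khovanskii(1992)]{Khov92}
A.~G. Khovanskii.
\newblock Newton polyhedron, Hilbert polynomial, and sums of finite sets.
\newblock \emph{Functional Analysis and Its Applications}, 26(4):276--281, 1992.

\bibitem[Kreweras(1965)]{Krew65}
G.~Kreweras.
\newblock Aggregation of preference orderings.
\newblock In \emph{Mathematics and Social Sciences I}, pages 73--79, 1965.

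\bibitem[Laffond et~al.(1996)Laffond, Lain\'e, and Laslier]{LLL96}
G.~Laffond, J.~Lain\'e, and J.-F. Laslier.
\newblock Composition-consistent tournament solutions and social choice functions.
\newblock \emph{Social Choice and Welfare}, 13(1):75--93, 1996.

\bibitem[Laffond et~al.(1997)Laffond, Laslier, and Le~Breton]{LLL97}
G.~Laffond, J.-F. Laslier, and M.~Le~Breton.
\newblock A theorem on symmetric two-player zero-sum games.
\newblock \emph{Journal of Economic Theory}, 72(2):426--431, 1997.

\bibitem[McGarvey(1953)]{McGa53}
D.~C. McGarvey.
\newblock A theorem on the construction of voting paradoxes.
\newblock \emph{Econometrica}, 21(4):608--610, 1953.

\bibitem[Young(1975)]{Youn75}
H.~P. Young.
\newblock Social choice scoring functions.
\newblock \emph{SIAM Journal on Applied Mathematics}, 28(4):824--838, 1975.

\end{thebibliography}
\end{document}
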